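# LIMITS OF THE CROSSTALK BETWEEN HELICAL AND FUNDAMENTAL SOLITONS IN OPTICAL FIBERS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We ask how far the refractive-index profile can change the cross-phase modulation (XPM) between solitons in the fundamental and helical modes of a circular fiber, if each helicity must select a single guided mode. For a two-mode fiber, the question is answered completely within the scalar model. Positive relative XPM constants $\gamma_0,\gamma_1$ can be realized if and only if $\gamma_0\gamma_1<1$, and adding two thin rings to a step-index fiber suffices. The crosstalk can therefore be made arbitrarily weak in both channels at once, whereas the known step-index design attenuates it by the factors $0.98$ and $0.62$. There is also a two-mode fiber governed by the integrable Manakov equations, without any random mode coupling. Both possibilities are shown to disappear when a further helicity is guided. Every intermediate mode then acts on one of its neighbors with an XPM constant exceeding $1/34$, whatever the profile, and this bound tends to $1/2$ as the number of modes grows. No three nodeless modes form a Manakov system.

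## 1. Introduction

In the envelope description of a nonlinear fiber, the Kerr terms depend on the transverse structure of the field only through a few overlap integrals [1,2]. When solitons travel in different channels, the ratios of these integrals fix the strength of the cross-phase modulation (XPM). They thereby control the time and frequency shifts produced by collisions, which limit wavelength-division-multiplexed (WDM) soliton transmission [3,4].

Malomed, Peng and Chu [5] proposed to double the number of channels by using the fundamental mode (FM) and the first helical mode (HM) of a fiber that guides nothing else. This restriction makes the scheme controllable, since the helicity of the input then determines the excited mode. They showed that the collision-induced shifts of the FM and HM solitons differ from the WDM values by two constants, $\gamma_0$ and $\gamma_1$. For the step-index fiber, their preferred operating point gives
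$$\gamma_0\approx0.98,\qquad \gamma_1\approx0.62 ,$$
so that only the helical soliton benefits. Near the HM cutoff they found $\gamma_1\approx0.25$, but $\gamma_0\approx1.66$.

Helical modes have since been used for data transmission [6], in particular in ring-core fibers with a single radial order [7]. Their nonlinear coefficients, and those of related modes, have been studied within particular families of profiles. Few-mode fibers were designed for low [8] and high [9] nonlinearity, and closed-form approximations were obtained for parabolic profiles [10]. The integrable Manakov system [11], in which XPM equals self-phase modulation, was applied to bimodal fibers by assuming this equality [12]. It was derived for special elliptic birefringence [13] and by averaging over random mode coupling [14,15]. To our knowledge, neither the set of XPM constants attainable with a prescribed set of guided modes nor a lower bound valid for all profiles has been given.

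The objective of this work is to find these limits. We prove that two-mode fibers realize exactly the positive pairs with $\gamma_0\gamma_1<1$. In particular, there is no positive lower limit to the attenuation factors of Ref. [5], and the Manakov point $\gamma_0=\gamma_1=1/2$ is attainable. We also prove that channel doubling is exceptional: with three or more values of the absolute helicity, the crosstalk has a universal floor, and Manakov coupling of three modes is impossible.

Several tools used below are classical. Prescribing the fundamental mode and reading off the profile is the ground-state transformation, familiar from supersymmetric waveguide design [16]. The monotonicity of ratios of nodeless modes and the estimate of level spacings by the trial function $rf$ come from the theory of central potentials [17,18]; see also Ref. [19]. What is new is the ring construction with its exact range, the pointwise bound behind the floor, and their consequences for solitons.

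The model is set up in section 2, and the two-mode fibers are constructed in section 3. Section 4 applies them to collisions and gives a simpler example with closed-form constants. Section 5 deals with three or more modes, and section 6 sums up.

## 2. The Model

As in Ref. [5], we use the scalar (weak-guidance) approximation, one polarization, and a uniform Kerr coefficient. Let $r$ be the radius in units of a length $a$, let $k$ be the vacuum wavenumber, and put
$$U(r)=k^2a^2\,[n^2(r)-n_{\rm cl}^2].$$
A *profile* is any bounded real function $U$ that vanishes at large $r$. Negative values, i.e., trenches, are allowed. A guided mode $f(r)e^{iS\theta}$ with helicity $S$ has the propagation constant $(k^2n_{\rm cl}^2+b/a^2)^{1/2}$, where
$$\mathcal Lf\equiv f''+\frac{f'}{r}+Uf=\Big(\frac{S^2}{r^2}+b\Big)f,\qquad b>0. \tag{1}$$

For $l=|S|$, we denote by $f_l>0$ the nodeless mode and by $b_l$ its eigenvalue, so that $b_0>b_1>\dots$. The normalization is $\|f_l\|^2\equiv\int_0^\infty f_l^2\,r\,dr=1$. We also write
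$$P_l(r)=l^2/r^2+b_l ,$$
so that $\mathcal Lf_l=P_lf_l$. A *two-mode* profile guides $f_0$ and $f_1e^{\pm i\theta}$ only. An example is the step $U=V^2$ for $r<1$, with $2.405<V<3.832$ [2].

The overlap integrals and the relative XPM constants are
$$F_{jl}=\int_0^\infty f_j^2f_l^2\,r\,dr,\qquad \gamma_{jl}=\frac{F_{jl}}{F_{ll}}. \tag{2}$$
Thus $\gamma_{jl}$ measures the action of a soliton in mode $l$ on mode $j$. The constants of Ref. [5] are $\gamma_0=F_{01}/F_{11}$ and $\gamma_1=F_{01}/F_{00}$, and the WDM value is $1$.

With one HM excited and the mismatched four-wave mixing neglected, the normalized envelopes obey [5]
$$i\partial_zu_l+ic_l\partial_\tau u_l+\tfrac12D_l\partial_\tau^2u_l+\big(|u_l|^2+2\gamma_l|u_{1-l}|^2\big)u_l=0,\qquad l=0,1. \tag{3}$$
Here $c_l$ are the inverse group velocities, and $D_l>0$ are the magnitudes of the anomalous dispersions.

Consider sech solitons with widths $T_l$, energies $E_l=2D_l/T_l$, and $c=c_1-c_0\ne0$. The standard first-order theory [3–5] gives the time shift in a complete collision and the frequency shift in an incomplete one:
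$$|\delta t_l|=\frac{4D_0D_1}{c^2T_{1-l}}\,\gamma_l,\qquad |\delta\omega_l|=\frac{2\gamma_l}{|c|E_l}\int|u_0|^2|u_1|^2\Big|_{z=0}d\tau . \tag{4}$$
At equal widths, dispersions and $c$, the constants $\gamma_l$ are therefore the attenuation factors relative to WDM.

We shall need one property of the modes. For $j>l$, the Wronskian $W=r(f_j'f_l-f_jf_l')$ satisfies $W'=r(P_j-P_l)f_jf_l$ and vanishes at $0$ and $\infty$. Hence
$$\int_0^\infty(P_j-P_l)f_jf_l\,r\,dr=0. \tag{5}$$
The difference $P_j-P_l$ changes sign once, from plus to minus, so $W>0$. Together with the behavior of the modes on the axis and in the cladding, this shows that *$f_j/f_l$ increases strictly from $0$ to $\infty$.*

In particular, $f_1/f_0$ is not constant. The Cauchy–Schwarz inequality then gives $F_{01}^2<F_{00}F_{11}$, that is,
$$\gamma_0\gamma_1<1. \tag{6}$$

## 3. Analytical Design of the Two-Mode Fiber

We now show that Eq. (6) is the only restriction. The difficulty is to change the overlaps without creating new guided modes; moving the channels into separate concentric cores, for instance, adds radial modes. We use instead the different sensitivity of the linear and nonlinear problems to a narrow intensity peak. A peak of width $\varepsilon$ and height $\varepsilon^{-1/2}$ carries vanishing power, but makes a finite contribution to the integrals (2).

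**The reference fiber.** Let $y_S$ be the solution of Eq. (1) at $b=0$ that is regular on the axis. By Sturm's oscillation theorem [20], the number of guided modes with helicity $S$ equals the number of zeros of $y_S$ at $r>0$. This number does not increase with $|S|$. A profile is thus two-mode precisely when $y_0,y_1,y_2$ have $1,1,0$ zeros, respectively.

In the cladding,
$$y_0=\alpha_0\ln r+{\rm const},\qquad y_S=\alpha_Sr^S+{\rm const}\cdot r^{-S}\quad(S=1,2).$$
We start from any two-mode profile $U$ with $\alpha_0\alpha_1\alpha_2\neq0$, meaning that no mode is exactly at cutoff. Every step-index fiber in the above open interval of $V$ qualifies.

**The rings.** Take radii $0<r_1<r_2$, weights $w_1,w_2>0$, and a smooth function $\eta\ge0$ supported in $(-1,1)$ with unit integral. For small $\varepsilon$, define $\mu\geq1$ and a new profile by
$$\mu^4(r)=1+\sum_{i=1}^2\frac{w_i}{r_if_0^4(r_i)}\,\frac1\varepsilon\,\eta\Big(\frac{r-r_i}{\varepsilon}\Big), \tag{7}$$
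$$\tilde U=U-\frac1\mu\Big(\mu''+\frac{\mu'}{r}+2\mu'\frac{f_0'}{f_0}\Big). \tag{8}$$
This profile is bounded and differs from $U$ only at $|r-r_i|<\varepsilon$. Substitution shows that $\mu f_0$ is an exact mode of $\tilde U$, with the unchanged eigenvalue $b_0$.

Writing an arbitrary solution of the new mode equation as $\mu f_0g$, we obtain
$$g'=\frac{p}{r\mu^2f_0^2},\qquad p'=r\mu^2f_0^2\Big(\frac{S^2}{r^2}+b-b_0\Big)g. \tag{9}$$
The reference fiber corresponds to $\mu\equiv1$. The large derivatives of $\mu$ have dropped out. Moreover,
$$0\le1-\mu^{-2}\le\mu^2-1\le\sqrt{\mu^4-1},\qquad \int\sqrt{\mu^4-1}\,dr=O(\sqrt\varepsilon). \tag{10}$$

Fix a radius $R$ beyond the rings and the support of $U$, at which $y_0,y_1,y_2$ do not vanish. The regular solutions for the two fibers coincide at $r\le r_1/2$. On $[r_1/2,R]$, the coefficients in Eq. (9) differ by $O(\sqrt\varepsilon)$ in the integral norm. By Gronwall's inequality, the solutions $(g,p)$ differ there by $O(\sqrt\varepsilon)$ uniformly. The estimate is also uniform for bounded $b$ and $w_i$, and it has three consequences.

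(i) *The new fiber is two-mode for small $\varepsilon$.* Put $b=0$ and $S=0,1,2$. At each zero of the reference function $g$ one has $p\neq0$. Since $g'$ has the sign of $p$ for both fibers, exactly one zero persists nearby, and no others appear in $(0,R]$. A zero exists beyond $R$ if and only if $\alpha_Sy_S(R)<0$. Both factors are nonzero and change by $O(\sqrt\varepsilon)$. All three zero counts are therefore preserved, and no mode of the new fiber is at cutoff.

(ii) *The linear characteristics are almost unchanged.* The eigenvalue $b_1$ is a simple zero of the Wronskian, at $r=R$, of the regular solution and $K_1(\sqrt b\,r)$. This Wronskian changes by $O(\sqrt\varepsilon)$, so $\tilde b_1\to b_1$. By Eq. (10), the rings do not affect the normalization in the limit. Hence $\tilde f_l/\mu\to f_l$ uniformly, with uniformly decaying exponential tails, and $\|\tilde f_l-f_l\|\to0$.

(iii) *The overlaps change by finite amounts.* Introduce
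$$\mathbf F=(F_{00},F_{01},F_{11}),\qquad \mathbf X(x)=(1,x,x^2),\qquad x_i=f_1^2(r_i)/f_0^2(r_i).$$
Inserting Eq. (7) into $\tilde F_{jl}=\int\mu^4(\tilde f_j/\mu)^2(\tilde f_l/\mu)^2r\,dr$ and using (ii), we find
$$\tilde{\mathbf F}=\mathbf F+w_1\mathbf X(x_1)+w_2\mathbf X(x_2)+\mathbf e_\varepsilon(w_1,w_2). \tag{11}$$
The remainder tends to zero as $\varepsilon\to0$, uniformly for bounded weights. At fixed $\varepsilon$ it is continuous in the weights, because $\tilde U$ is continuous in them and the eigenvalues are simple and isolated. By section 2, any values $0<x_1<x_2$ can be obtained by choosing the radii.

**Reaching prescribed constants.** Let $\gamma_0,\gamma_1>0$ be target values obeying Eq. (6). We must make $\tilde{\mathbf F}$ proportional to
$$\mathbf G=(1/\gamma_1,\;1,\;1/\gamma_0).$$
If $\mathbf F$ is already proportional to $\mathbf G$, no rings are needed. Otherwise, put $\mathbf h=(h_0,h_1,h_2)=t\mathbf G-\mathbf F$. For large $t$ its components are positive, and Eq. (6) ensures that $h_0h_2>h_1^2$.

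For any $x_1\in(0,h_1/h_0)$, set
$$x_2=\frac{h_2-x_1h_1}{h_1-x_1h_0},\qquad w_1=\frac{x_2h_0-h_1}{x_2-x_1},\qquad w_2=\frac{h_1-x_1h_0}{x_2-x_1}. \tag{12}$$
The inequality $h_0h_2>h_1^2$ gives $x_2>h_1/h_0$, so both weights are positive. A direct check yields $w_1\mathbf X(x_1)+w_2\mathbf X(x_2)=\mathbf h$. Thus Eq. (12) solves the problem in the limit $\varepsilon\to0$.

It remains to remove the remainder at finite $\varepsilon$. Any three distinct vectors $\mathbf X(x)$ are linearly independent. The planes spanned by $\mathbf X(x_1)$ and $\mathbf X(x_2)$ are therefore different for different $x_1$, and all of them contain $\mathbf h$. Since $\mathbf G$ is not parallel to $\mathbf h$, at most one of them contains $\mathbf G$. We choose $x_1$ to avoid that plane and fix the two radii.

The linear map
$$\mathcal T:\ \xi=(w_1,w_2,t)\mapsto w_1\mathbf X(x_1)+w_2\mathbf X(x_2)-t\mathbf G$$
is then invertible. If $\xi_*$ denotes the limiting solution just found, the exact condition $\tilde{\mathbf F}=t\mathbf G$ reads
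$$\xi=\xi_*-\mathcal T^{-1}\mathbf e_\varepsilon(w_1,w_2). \tag{13}$$
Take a closed ball around $\xi_*$ in which all components are positive. For small $\varepsilon$, the right-hand side maps this ball continuously into itself. Brouwer's fixed-point theorem supplies a solution, and we arrive at the first main result.

> *Positive numbers $\gamma_0,\gamma_1$ are the XPM constants of a two-mode fiber if and only if $\gamma_0\gamma_1<1$. Every such pair is obtained exactly by modifying a two-mode step-index fiber in at most two arbitrarily thin rings. The modification preserves $b_0$, and changes $b_1$ and the mode fields (in the mean square) arbitrarily little.*

For small target values, the mechanism is simple. The inner ring lies where the HM is weak and raises $F_{00}$. The outer ring lies where the FM is weak and raises $F_{11}$. Each soliton then needs less power and disturbs the other less, although $F_{01}$ itself is not reduced.

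## 4. Soliton Collisions in the Designed Fibers

**Arbitrarily weak crosstalk.** Both shifts (4) can now be attenuated by any prescribed factor, in both channels simultaneously. The suppression does not rely on the perturbation theory or on the collision being fast.

To see this, let $\gamma_0,\gamma_1\le1$, and let $v_l$ solve Eq. (3) without XPM, with the same input as $u_l$. The standard $L^2$ theory of the cubic equation [21] bounds $\int_0^Z(\|u_l\|_\infty^2+\|v_l\|_\infty^2)\,dz$ in terms of $Z$, the dispersions, and the conserved energies. It applies componentwise here. Its constants do not involve $c_l$, because the norms it uses are invariant under shifts of $\tau$. With norms taken in $\tau$, subtraction of the two equations gives
$$\frac{d}{dz}\|u_l-v_l\|_2\le\tfrac32\big(\|u_l\|_\infty^2+\|v_l\|_\infty^2\big)\|u_l-v_l\|_2+2\gamma_l\|u_{1-l}\|_\infty^2\|u_l\|_2 .$$
Gronwall's inequality yields
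$$\max_{0\le z\le Z}\|u_l-v_l\|_2\le C\gamma_l , \tag{14}$$
where $C$ is independent of $c$, of the pulse shapes, and of their initial overlap. Over any prescribed normalized distance, a suitable two-mode fiber thus keeps both pulses as close as desired to their undisturbed evolution. This covers incomplete collisions, for which merger was the concern in Ref. [5].

**An integrable fiber.** The pair $\gamma_0=\gamma_1=1/2$ satisfies Eq. (6). Integrability also requires $D_0=D_1$, which can be arranged exactly.

Assume that the contrast $n^2-n_{\rm cl}^2$ is independent of frequency. Assume also that the cladding wavenumber $K_{\rm cl}(\omega)$ has $K_{\rm cl}''<0$ and $K_{\rm cl}'''\ne0$ at the carrier frequency $\omega_0$, as in silica at $1.55\,\mu$m. Start from a reference fiber whose constants are not already $(1/2,1/2)$. Fix a small $\varepsilon$, and then take the scale $a$ large.

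The modal propagation constants are
$$K_l(\omega)=\big[K_{\rm cl}^2(\omega)+b_l(\omega)/a^2\big]^{1/2},$$
where $b_l(\omega)$ are the eigenvalues for the profile $(\omega/\omega_0)^2\tilde U$. They are analytic near $\omega_0$, and the fiber remains two-mode there by (i). The implicit function theorem gives a frequency $\omega_1=\omega_0+O(a^{-2})$, continuous in the weights, at which
$$K_1''(\omega_1)=K_0''(\omega_0)<0.$$

We launch the HM at $\omega_1$. This changes its shape, and the frequency factors in the Kerr coefficients, by $O(a^{-2})$. These changes only add a small continuous term to $\mathbf e_\varepsilon$ in Eq. (13), so the fixed-point argument still applies. We obtain $D_0=D_1\equiv D$ and $\gamma_0=\gamma_1=1/2$ exactly. The substitution $u_l\to u_l\exp(-ic_l\tau/D+ic_l^2z/2D)$ then turns Eq. (3) into
$$i\partial_zu_l+\tfrac12D\,\partial_\tau^2u_l+\big(|u_0|^2+|u_1|^2\big)u_l=0. \tag{15}$$
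This is the Manakov system. By its two-soliton solution [11], an FM and an HM soliton emerge from a complete collision with unchanged amplitudes and velocities, and with no radiation, however small their nonzero relative velocity.

**An example without thin rings.** A large gain is already available from a monotone core surrounded by one trench. Consider first $U=3/r$, whose eigenvalues are $9/(2n-1)^2$, $n>|S|$. Its nodeless modes are
$$f_0=6e^{-3r}\quad(b_0=9),\qquad f_1=\sqrt{8/3}\;re^{-r}\quad(b_1=1).$$
They give $\mathbf F=(9,\;9/64,\;5/24)$, that is,
$$\gamma_0=\frac{27}{40}=0.675,\qquad\gamma_1=\frac1{64}\approx0.016. \tag{16}$$
This $U$ is unbounded, and its second $S=0$ mode, proportional to $(1-2r)e^{-r}$, is degenerate with the HM. Two modifications turn it into a two-mode profile.

First, replace it by $U_\sigma=\min(3/r,3/\sigma)$. The removed part $Q=3/r-U_\sigma$ tends to zero in $L^{3/2}(\mathbb R^2)$ as $\sigma\to0$. Hence the eigenvalues converge, and the modes converge in $H^1$ and, by elliptic regularity, uniformly near the axis. For either mode $f$ with $b=1$ and its perturbed version $f^\sigma$, we have
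$$(1-b^\sigma)\int ff^\sigma\,r\,dr=\int Qff^\sigma\,r\,dr,\qquad \int Q\,r\,dr=\tfrac32\sigma .$$
The second $S=0$ eigenvalue thus drops by $\frac32\sigma f^2(0)+o(\sigma)$, with $f(0)\ne0$, while that of the HM drops by $o(\sigma)$. For small $\sigma$, we can choose a level $b_*>9/25$ strictly between them.

Second, take $U=U_\sigma-b_*$ at $r<R$ and $U=0$ beyond. For $R=\infty$, the solutions $y_0,y_1,y_2$ have $1,1,0$ zeros and grow exponentially in modulus. For large finite $R$, they therefore enter the cladding with $y_S'/y_S>0$ and acquire no further zeros. The fiber is two-mode.

As $R\to\infty$, the two nodeless modes of $U_\sigma$ solve its mode equation with errors that vanish in $L^2$. Their eigenvalues stay a positive distance from the rest of the spectrum at the same helicity. The true modes consequently converge to them in $H^2$, and the overlaps converge as well. Two-mode fibers of this type thus come arbitrarily close to Eq. (16). Compared with the design of Ref. [5], the crosstalk is about 30% weaker for the FM soliton and about 40 times weaker for the HM soliton.

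These constructions have a price. In the last example, the HM is close to cutoff. In Eq. (8), the index excursions grow at least as $\varepsilon^{-2}$. Any fixed profile can be made weakly guiding by increasing $a$, which also raises the soliton energies. However, this reduces the modal splitting, so that longer pulses and a straighter fiber are needed for Eq. (3) to apply. We make no claim about fabrication tolerances, usable bandwidth, or vector corrections.

## 5. Fibers with Three or More Modes

It is natural to ask whether the same freedom exists for more channels. Let the fiber guide the helicities $|S|=0,\dots,L$, with $L\ge2$, and let it have no second mode with $S=0$. This is the single-radial-order condition, which extends the controllability requirement of Ref. [5]. We show that it forces every intermediate mode to be dominated pointwise by its two neighbors.

**A dividing radius.** Put $q(\phi)=\int(\phi'^2-U\phi^2)\,r\,dr$. Let $\rho$ be the supremum of the radii $s$ such that $q\geq0$ on all functions supported in $r\le s$. It is positive because $U$ is bounded, and finite because $q(f_0)<0$.

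For every $s>\rho$, some function supported in $r\le s$ has $q<0$. If a function supported in $r\ge s$ also had $q<0$, the min–max principle would give a second guided mode with $S=0$. Letting $s\to\rho$, we conclude that
$$q(\phi)\ge0\quad\text{whenever }\phi(\rho)=0. \tag{17}$$

Integration by parts gives
$$q(gf_j)=\|g'f_j\|^2-\int P_j\,g^2f_j^2\,r\,dr. \tag{18}$$
With $g=r-\rho$, Eqs. (17) and (18) show that all modes are localized around the same radius:
$$\int P_j\,(r-\rho)^2f_j^2\,r\,dr\le1. \tag{19}$$
In particular, $\|(r-\rho)f_j\|\le b_j^{-1/2}$. For $j\ge1$ we also get $\|(1-\rho/r)f_j\|\le1/j$, and hence
$$1-\frac1j\le\rho\,\|f_j/r\|\le1+\frac1j. \tag{20}$$

**Two estimates of the eigenvalues.** The number $b_j$ is the maximum of $-[q(\phi)+j^2\|\phi/r\|^2]/\|\phi\|^2$. The trial function $f_L$, combined with Eq. (20), gives $\rho^2b_j\ge(L^2-j^2)(1-1/L)^2$. Therefore
$$\rho^2P_j(\rho)\ge\max\{j,L-1\}^2,\qquad 0\le j\le L. \tag{21}$$
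Note that $P_j$ is nonincreasing in $r$, while $r^2P_j$ is increasing.

From now on, fix $l$ with $1\le l\le L-1$, and put $d=b_{l-1}-b_l$. Using $rf_{l-1}$ as a trial function for $b_l$, we find from Eq. (18) the Bertlmann–Martin inequality $d\le2l/\|rf_{l-1}\|^2$ [17]. Since $\rho\le\|rf_{l-1}\|+\|(r-\rho)f_{l-1}\|$ and $b_{l-1}>d$, it follows that
$$\rho\sqrt d\le1+\sqrt{2l}. \tag{22}$$

**Comparison of neighboring modes.** For $j=l\pm1$, let $\kappa=f_j(\rho)/f_l(\rho)$, and split $f_j=\chi+\phi$, where
$$\chi=\min(f_j,\kappa f_l),\qquad \phi=\max(f_j-\kappa f_l,\,0).$$
Clearly $\|\chi\|\le\kappa$. By the monotonicity of $f_j/f_l$, the function $\phi$ is supported in $r\le\rho$ for $j=l-1$, and in $r\ge\rho$ for $j=l+1$. On its support,
$$\mathcal L\phi=P_j\phi+\kappa(P_j-P_l)f_l .$$
Equation (17) states that $-\int\phi\,\mathcal L\phi\,r\,dr\ge0$. Using Eq. (5) for the last equality below, we obtain
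$$\int P_j\phi^2\,r\,dr\le\kappa\int(P_l-P_j)f_l\phi\,r\,dr=\kappa\int(P_j-P_l)f_l\chi\,r\,dr. \tag{23}$$

For $j=l-1$, we have $P_j-P_l\le d$, so the right-hand side is at most $\kappa^2d$. On the support of $\phi$, Eq. (21) and $b_{l-1}>d$ give $P_j\ge\max\{d,(L-1)^2/\rho^2\}$. With Eq. (22), this yields $\|\phi\|\le\kappa(A-1)$, where
$$A=1+\min\Big\{1,\ \frac{1+\sqrt{2l}}{L-1}\Big\}. \tag{24}$$
Thus $1\le\|\chi\|+\|\phi\|\le\kappa A$. Since $f_{l-1}/f_l$ decreases,
$$f_l\le Af_{l-1}\quad\text{at }r\le\rho. \tag{25}$$

For $j=l+1$, put $N=\max\{l+1,L-1\}\geq2$. By Eq. (21), $r^2P_j\ge N^2$ at $r\ge\rho$. Also, $P_j-P_l\le(2l+1)/r^2$. Equations (23) and (20) then give
$$N\rho\,\|\phi/r\|\le\kappa\sqrt{2l+1}\,(1+1/l).$$
Since $0\le\phi\le f_j$, Eq. (19) gives $\|(1-\rho/r)\phi\|\le1/N$. Writing $f_j=\chi+(\rho/r)\phi+(1-\rho/r)\phi$, we find
$$1\le\kappa+\frac{\kappa}{N}\sqrt{2l+1}\,(1+1/l)+\frac1N .$$
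Since $f_{l+1}/f_l$ increases, it follows that
$$f_l\le Bf_{l+1}\quad\text{at }r\ge\rho,\qquad B=\frac{N+(1+1/l)\sqrt{2l+1}}{N-1}. \tag{26}$$

Together, Eqs. (25) and (26) imply $f_l^2\le A^2f_{l-1}^2+B^2f_{l+1}^2$ at every radius. Multiplying by $f_l^2$ and integrating, we obtain
$$A^2\,\gamma_{l-1,l}+B^2\,\gamma_{l+1,l}\ge1. \tag{27}$$
Here $A\le2$ and
$$B\le(1+1/l)\big(1+\sqrt{2l+1}/l\big)\le2(1+\sqrt3),$$
so $A^2+B^2<34$. For large $L$, both $A$ and $B$ equal $1+O(L^{-1/2})$, uniformly in $l$. This proves the second main result.

> *In every fiber that guides the helicities $|S|=0,\dots,L$ and has no second radial mode, each mode with $1\le l\le L-1$ satisfies*
> $$\max(\gamma_{l-1,l},\gamma_{l+1,l})\ge\frac1{A^2+B^2}>\frac1{34}. \tag{28}$$
> *As $L\to\infty$, the lower bound $1/(A^2+B^2)$ equals $\frac12-O(L^{-1/2})$.*

We do not claim that these constants are optimal. Because the underlying inequality is pointwise, the floor also holds for any nonnegative radial distribution of the Kerr coefficient.

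**Absence of Manakov triples.** Take nodeless modes $l<m<n$ of any circular fiber at a common frequency; further radial modes may now be present. The ratio $f_l^2/f_m^2$ strictly decreases, and $f_n^2/f_m^2$ strictly increases. Chebyshev's integral inequality with the weight $f_m^4\,r\,dr$ therefore gives $F_{ln}F_{mm}<F_{lm}F_{mn}$, or
$$\gamma_{ln}<\gamma_{lm}\,\gamma_{mn}. \tag{29}$$
Manakov coupling requires all the mutual constants to be $1/2$, and Eq. (29) would then read $1/2<1/4$. A triple containing two opposite helicities is excluded too, because their mutual constant is $1$. Thus *no three nodeless helicity modes form a Manakov system*, and the pair in Eq. (15) cannot be enlarged by a third such mode.

## 6. Conclusion

Within the scalar envelope model, we have found the exact range of the XPM constants between fundamental and helical solitons in a two-mode fiber. It consists of all positive pairs with $\gamma_0\gamma_1<1$. The partial attenuation of the crosstalk found in Ref. [5] can therefore be made arbitrarily strong in both channels, for complete and incomplete collisions alike. Alternatively, the profile can be chosen so that the coupled equations are integrable. A monotone core with one trench approaches the values $27/40$ and $1/64$.

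With a further helicity guided in a single radial order, no profile can make all the XPM constants small, and three nodeless modes never have Manakov coupling. The sharp value of the floor, and the smallest crosstalk compatible with given limits on index contrast and layer thickness, remain open.
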